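\documentclass[a4paper,12pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{cite}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newenvironment{Proof}[1][Proof.]{\begin{proof}[\upshape\bfseries #1]}{\end{proof}}

\newcommand{\bs}{\mathbin{\backslash}}
\newcommand{\ov}{\overline}
\newcommand{\spn}{\operatorname{sp}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Special identities of conjugation in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Group conjugation, finite basis problem, special identity, left distributivity, quandle, free group}
\subjclass[2020]{08B05, 20N02, 20E05, 57K12}

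\begin{document}
\begin{abstract}
The operation $x*y=xyx^{-1}$ on a group is idempotent and left
distributive, and it has been known since 1994 that it satisfies
further identities. We answer the question whether its identities
have a finite basis: they do not. For every $k\geq3$, the identities
in $k$ variables do not follow from those in fewer variables, even
when finitely many other identities of conjugation are added.
There is still no finite basis if the group multiplication is included
in the signature, and in this case we exhibit an infinite independent
family. As a result, we decide the finite basis problem for every
reduct of groups formed from the operations $xy$, $xyx^{-1}$ and
$x^{-1}yx$.
\end{abstract}
\maketitle

\section{Introduction}
Every group word defines a derived operation on each group. Although
groups have a finite system of axioms, the identities of a derived
operation are not visible from these axioms, since their proofs may use
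products and inverses which the operation cannot express. One is thus
led to the finite basis problem for reducts of groups. We refer to
\cite{Drensky} for a survey of finite basis problems, and to
\cite{CGMS} for related questions on inverse-free reducts of ordered
groups.

The basic example is conjugation. Put
\[
x*y=xyx^{-1},\qquad x\bs y=x^{-1}yx.
\]
With both operations, a group is a quandle in the sense of Joyce
\cite{Joyce} and Matveev \cite{Matveev}. Joyce proved that the quandle
axioms imply all identities of $*$ and $\bs$ which hold in groups.
The axioms which involve only $*$ are
\begin{equation}
x*x=x,\qquad x*(y*z)=(x*y)*(x*z).
\label{LDI}
\end{equation}
Dr\'apal, Kepka and Mus\'ilek \cite{DKM}, and independently Larue
\cite{Larue}, discovered that \eqref{LDI} does not imply all identities
of $*$. For instance, the identity
\begin{equation}
((a*y)*y)*(a*z)=(a*y)*((y*a)*z)
\label{first}
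\end{equation}
holds in groups and is not a consequence of \eqref{LDI}. We call such
identities special. Infinite families of special identities were
given by Larue \cite{Larue} and Stanovsk\'y \cite{Stan}; see
\cite{Deh} for the general theory of self-distributivity. The question
whether all identities of $*$ follow from finitely many of them was
studied in \cite{Stan} and left open there. We know of no later answer.

In this paper, we show that the answer is negative. We construct
identities $E(A_1,\ldots,A_n)$, indexed by tuples of positive words,
of which \eqref{first} is the smallest. We prove that every derivation
of such an identity has to use an identity with at least as many
variables and with a side which is at least as deep on the right.
It follows that no bound on the number of variables is sufficient for
a basis. It also follows that the identities in three variables are
already not consequences of any finite set of identities of $*$.
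The variety of magmas generated by racks has no finite basis either.

One might expect that the multiplication removes the obstruction,
since a long string of conjugations then becomes a single conjugation
by a product. We show that it does not. In the signature $\{\cdot,*\}$,
which underlies the LD-monoids of \cite{Deh}, we obtain an infinite
independent family of identities. It remains independent when $\bs$
is added. Consequently, among the seven nonempty subsets of
$\{\cdot,*,\bs\}$, only $\{\cdot\}$ and $\{*,\bs\}$ give a finitely
based theory.

The plan of the proof comes from the work of Sartayev and Ydyrys
\cite{SY} on the operations $aS(b)$ and $S(a)b$. They divide monomials
into sectors by an invariant of their images. To prove that an identity
is new, they examine all one-step consequences of smaller identities,
and check that every contraction of a chosen monomial lands in a fibre
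where no nontrivial relation is available. We apply this plan to the
factorizations of one element $w$ of a free group into conjugates of
letters. For a suitable $w$, these factorizations form exactly two
sectors, and a transformation which leaves even one factor in place
cannot change the sector. An identity which joins the two sectors must
therefore act on all the factors at once.

The invariant which replaces the singleton set of \cite{SY} is the
subgroup generated by the factors. We compute it by marking letters in
the reduced word $w$. Such markings go back to Blank's work on
extensions of immersed circles, where Milnor's example already has two
different extensions \cite{Poenaru}. They also underlie Orevkov's
treatment of quasipositivity \cite{Orevkov}. We include a proof of the
statement that we need. The two resulting subgroups are compared by
means of Stallings graphs \cite{Stallings}.

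\section{Preliminaries and special identities}
Let $X$ be a countably infinite set of variables, also called letters,
and let $F$ be the free group on $X$. A positive word is a word in
which no inverse of a letter occurs.

\medskip\noindent\textbf{Terms and consequences.}

A term $t$ in the operations $\cdot$, $*$, $\bs$ and the constant $1$
has a value $\ov t\in F$. The identity $u=v$ holds in all groups if and
only if $\ov u=\ov v$. In this case we call it a \emph{group identity}.
A term is \emph{pure} if it involves only $*$. The value of a pure term
$t$ is a conjugate of its rightmost letter, which we denote by
$\ell(t)$.

Fix a signature and a set $\Sigma$ of identities in it. A
\emph{$\Sigma$-step} replaces one occurrence of a subterm $\sigma(u)$
by $\sigma(v)$, where $\sigma$ is a substitution of terms for
variables, and $u=v$ or $v=u$ belongs to $\Sigma$. By Birkhoff's
completeness theorem, $s=t$ follows from $\Sigma$ if and only if $s$ is
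joined to $t$ by a finite sequence of $\Sigma$-steps
\cite[Chapter~3]{BN}. If $\Sigma$ consists of group identities, all
terms of this sequence have the same value.

For a tuple $S=(s_1,\ldots,s_k)$ of terms, put
\[
S*t=s_1*(s_2*\cdots*(s_k*t)\cdots),\qquad
\ov S=\ov{s_1}\cdots\ov{s_k}.
\]
The value of $S*t$ is $\ov S\,\ov t\,\ov S^{-1}$. A positive word is
identified with the tuple of its letters. We write $\Pi S$ for the
product of the entries of $S$, bracketed from the left.

\medskip\noindent\textbf{The special identities.}

Let $n\geq1$, and let $y_1,\ldots,y_n,z$ be distinct letters. Let
$A_1,\ldots,A_n$ be nonempty positive words in the remaining letters,
such that no letter occurs in two different words $A_i$. A letter may
be repeated within one $A_i$. Put
\[
A=A_1\cdots A_n,\qquad Y=y_n\cdots y_1,\qquad
T=y_nA_n^{-1}\,y_{n-1}A_{n-1}^{-1}\cdots y_1A_1^{-1},
\]
and
\begin{equation}
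w=A\,T\,Y\,T^{-1}.
\label{w}
\end{equation}
The word \eqref{w} is cyclically reduced. Each $y_i$ has exponent sum
one in $w$, and every other letter has the same exponent sum in $w$ as
in $A$.

Define the tuple of pure terms
\[
P=\bigl((A_1\cdots A_n)*y_n,\ \ldots,\ (A_1A_2)*y_2,\ A_1*y_1\bigr).
\]
Let $R_i$ be the tuple of terms $(y_n\cdots y_i)*x$, where $x$ runs
through the successive letters of $A_i$. Concatenating tuples, put
\[
U=(P*y_n,\ldots,P*y_1,\ A),\qquad V=(P,R_1,\ldots,R_n).
\]
Both tuples have $|A|+n$ entries. Our pure identity is
\[
E(A_1,\ldots,A_n):\qquad U*z=V*z.
\]
When the words $A_i=a_i$ are single letters, we denote it by $E_n$.
In this case we also consider
\[
E'_n:\qquad \Pi U=\Pi V.
\]
The identities $E_n$ and $E'_n$ have $2n+1$ and $2n$ variables,
respectively, and $E_1$ is \eqref{first}. The identities $E(A_1)$ are
its natural extensions to several conjugating letters. For these we
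claim as new only the lower bounds on their derivations.

\medskip\noindent\textbf{Validity of the identities.}

\begin{lemma}
\label{lem:valid}
We have $\ov U=\ov V=w$. Hence $E(A_1,\ldots,A_n)$ and $E'_n$ are group
identities.
\end{lemma}
\begin{Proof}
Cancelling the common parts of consecutive conjugators gives
\begin{align*}
\ov P&=A\,y_nA_n^{-1}y_{n-1}A_{n-1}^{-1}\cdots y_1A_1^{-1}=AT,\\
\ov{R_1}\cdots\ov{R_n}&=Y\,A_1y_1^{-1}A_2y_2^{-1}\cdots A_ny_n^{-1}=YT^{-1}.
\end{align*}
Therefore $\ov V=ATYT^{-1}$ and $\ov U=(AT)Y(AT)^{-1}A=ATYT^{-1}$.
\end{Proof}

\noindent\textbf{Marked words.}

\begin{definition}
A \emph{factorization} of $g\in F$ is a tuple $(t_1,\ldots,t_m)$ of
conjugates of letters such that $t_1\cdots t_m=g$.
\end{definition}

Inverses of letters are not allowed here. Thus the number of entries
conjugate to a letter $x$ is the exponent sum of $x$ in $g$.

Let $W=c_1\cdots c_m$ be a word in $X\cup X^{-1}$, not necessarily
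reduced. Let $p_j\in F$ be the value of $c_1\cdots c_{j-1}$. If
$c_j=x^{\pm1}$, put
\[
r_j=p_j\,x\,p_j^{-1}=p_{j+1}\,x\,p_{j+1}^{-1}.
\]
If $c_j$ and $c_{j+1}$ are mutually inverse, then $r_j=r_{j+1}$.

\begin{definition}
A \emph{marking} of $W$ is a set of positions, occupied by positive
letters, whose deletion leaves a word equal to $1$ in $F$. The
\emph{subgroup of the marking} is generated by the elements $r_j$,
where $j$ is marked.
\end{definition}

\begin{lemma}
\label{lem:marking}
For every factorization $(t_1,\ldots,t_m)$ of $g$, the reduced word of
$g$ has a marking whose subgroup is $\langle t_1,\ldots,t_m\rangle$.
\end{lemma}
\begin{Proof}
Write $t_i=g_ix_ig_i^{-1}$, concatenate these words without
cancellation, and mark the central letters $x_i$. This is a marking.
Its subgroup is generated by the elements
$(t_1\cdots t_{i-1})t_i(t_1\cdots t_{i-1})^{-1}$, so it equals
$\langle t_1,\ldots,t_m\rangle$. It suffices to show that two adjacent
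inverse letters can be cancelled without changing the subgroup.

If both letters are unmarked, delete them. The unmarked word remains
trivial, and the elements $r_j$ at the other positions do not change.

Otherwise, we have a marked letter $x$ in position $j$ and an unmarked
letter $x^{-1}$ in position $i=j\pm1$. Thus $r_i=r_j$. Since the
unmarked word is trivial, a sequence of cancellations divides its
letters into noncrossing pairs of mutually inverse letters. Let $k$ be
the position paired with $i$. Put $\alpha=\min(i,k)$ and
$\beta=\max(i,k)$, and let $j_1<\cdots<j_s$ be the marked positions
between $\alpha$ and $\beta$.

Deleting the letter in position $j_s$ from $c_1\cdots c_{\beta-1}$
multiplies its value on the left by $r_{j_s}^{-1}$. Delete the letters
in positions $j_s,\ldots,j_1$ in this order. The unmarked letters
strictly between $\alpha$ and $\beta$ form a trivial word, so the final
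value is $p_{\alpha+1}$. Consequently,
\begin{equation}
p_\beta=h\,p_{\alpha+1},\qquad r_\beta=h\,r_\alpha\,h^{-1},
\qquad\text{where }h=r_{j_s}\cdots r_{j_1}.
\label{conj}
\end{equation}

Let $H_0$ be generated by the elements $r_l$ with $l$ marked and
$l\ne j$. We claim that $r_j$ and $r_k$ are conjugate by an element of
$H_0$. If $j$ is not between $\alpha$ and $\beta$, then $h\in H_0$ and
the claim is \eqref{conj}. If $i<j<k$, then $j=j_1$ and $h=h_0r_j$ with
$h_0\in H_0$, so \eqref{conj} gives $r_k=h_0r_jh_0^{-1}$. If $k<j<i$,
then $j=j_s$ and $h=r_jh_0$ with $h_0\in H_0$, so \eqref{conj} gives
$r_j=h_0r_kh_0^{-1}$.

Hence $\langle H_0,r_j\rangle=\langle H_0,r_k\rangle$. Move the mark
from $j$ to $k$. Replacing the pair $\{i,k\}$ by the adjacent pair
$\{i,j\}$ gives a noncrossing pairing of the new unmarked letters.
We have obtained a marking with the same subgroup, in which the
positions $i$ and $j$ are unmarked. Now apply the first case.
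\end{Proof}

\section{The two sectors}
\label{sec:sectors}

Throughout this section, $w$ is the word \eqref{w}.

\medskip\noindent\textbf{The markings of $w$.}

\begin{lemma}
\label{lem:two}
Every marking of $w=ATYT^{-1}$ is one of the following:
\begin{enumerate}
\item all letters of the factors $A$ and $Y$ are marked, and no others;
\item all positive letters of the factors $T$ and $T^{-1}$ are marked,
and no others.
\end{enumerate}
\end{lemma}
\begin{Proof}
The letter $y_j$ occurs once in $T$ and once in $Y$, and $y_j^{-1}$
occurs once in $T^{-1}$. Hence exactly one occurrence of $y_j$ is
marked. The word $A_i$ has a positive copy in $A$ and another in
$T^{-1}$. Let $A_i'$ and $A_i''$ be the words formed by the unmarked
letters of these two copies, respectively.

Fix $i\leq j$. In the unmarked word, delete all letters other than
$y_j$, the letters of $A_i$, and their inverses. The result is still
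trivial in $F$. It is
\[
A_i'\,y_j\,A_i^{-1}A_i''\,y_j^{-1}
\qquad\text{or}\qquad
A_i'A_i^{-1}\,y_j\,A_i''\,y_j^{-1},
\]
according as $y_j$ is marked in $Y$ or in $T$. If $c,d\in F$ do not
involve $y_j$, then $c\,y_j\,d\,y_j^{-1}=1$ implies $c=d=1$. In the
first case, it follows that $A_i'$ is empty and $A_i''=A_i$. In the
second, $A_i'=A_i$ and $A_i''$ is empty. These possibilities exclude
each other because $A_i$ is nonempty.

Take $j=n$. The marked occurrence of $y_n$ selects the same
possibility for every $A_i$. Now take $i=1$. The possibility selected
for $A_1$ determines the marked occurrence of every $y_j$. This gives
(1) or (2).
\end{Proof}

\noindent\textbf{Two folded graphs.}

We use directed graphs whose edges are labelled by letters. An edge
traversed backwards is read as the inverse letter, and a loop is an
edge whose endpoints coincide. A graph is \emph{folded} if each vertex
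has at most one outgoing and at most one incoming edge with any given
label. In a folded graph, a word labels at most one path from a given
vertex, and a cancellation in the label of a path removes a
backtracking. The labels of the closed paths at a base vertex thus
define a subgroup of $F$, and an element belongs to it if and only if
its reduced word labels such a path; see \cite{Stallings}.

The graph $\Gamma_1$ consists of a path labelled $T$ from the base
vertex $o_1$ to a vertex $e$, together with the following loops. At
$o_1$ there is one loop for each distinct letter of $A$. At $e$ there
are loops labelled $y_1,\ldots,y_n$. Apart from the loops, $o_1$ has
only an outgoing edge labelled $y_n$, and $e$ has only an outgoing edge
labelled by the first letter $x_1$ of $A_1$.

The graph $\Gamma_2$ consists of two paths, labelled $A$ and $Y$, which
start at the base vertex $o_2$ and are otherwise disjoint, together
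with the following loops. Let $u_i$ be the vertex reached by
$A_1\cdots A_i$, and let $v_i$ be the vertex reached by
$y_n\cdots y_i$. At $u_i$ there is a loop labelled $y_i$. At $v_i$
there is one loop for each distinct letter of $A_i$.

Both graphs are folded. Let $H_1$ and $H_2$ be their subgroups.
The word $w$ labels a closed path at the base vertex of each graph.
In $\Gamma_1$, the factor $A$ is read along loops at $o_1$, the factor
$T$ leads to $e$, the factor $Y$ is read along loops at $e$, and
$T^{-1}$ leads back. In $\Gamma_2$, the factor $A$ leads to $u_n$, and
$T$ returns to $o_2$, using the loops at $u_n,\ldots,u_1$. Then $Y$
leads to $v_1$, and $T^{-1}$ returns to $o_2$, using the loops at
$v_1,\ldots,v_n$.

\begin{lemma}
\label{lem:loop}
Let $x$ be a letter, and let $gxg^{-1}\in H_i$. Then the reduced word
of $g$ labels a path in $\Gamma_i$ from $o_i$ to a vertex with a loop
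labelled $x$.
\end{lemma}
\begin{Proof}
Write $g=g_0x^k$, where the reduced word $g_0$ does not end in
$x^{\pm1}$. The word $g_0xg_0^{-1}$ is reduced, so it labels a closed
path at $o_i$. Both endpoints of its central edge are reached from
$o_i$ by $g_0$. They coincide because $\Gamma_i$ is folded. The
remaining factor $x^k$ of $g$ is read along this loop.
\end{Proof}

Let $\Gamma=\Gamma_1\times\Gamma_2$. Its vertices are the pairs of
vertices, and its edges are the pairs of edges with the same label.
Its loops are situated precisely at the vertices
\begin{equation}
(o_1,v_i),\qquad (e,u_i),\qquad 1\leq i\leq n.
\label{loops}
\end{equation}

\begin{lemma}
\label{lem:one}
No conjugate of a letter belongs to $H_1\cap H_2$.
\end{lemma}
\begin{Proof}
By Lemma~\ref{lem:loop}, it suffices to show that the component of
$(o_1,o_2)$ in $\Gamma$ contains none of the vertices \eqref{loops}.
The closed path labelled $w$ at $(o_1,o_2)$ visits vertices of three
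kinds. We check that each has degree at most two.

The first kind is $(o_1,p)$, where $p$ lies on the path labelled $A$.
An edge at this vertex comes either from an edge of this path or from
an outgoing edge labelled $y_n$ at $p$. The latter exists only for
$p=o_2$ and $p=u_n$. These are the two ends of the path, so the degree
is two.

The second kind is $(e,p)$, where $p$ lies on the path labelled $Y$.
An edge at this vertex comes either from an edge of this path or from
an outgoing edge labelled $x_1$ at $p$. Since $x_1$ occurs in no $A_i$
with $i>1$, the latter exists only for $p=o_2$ and $p=v_1$. Again these
are the two ends of the path, and the degree is two.

For the third kind, the first coordinate is an interior vertex of the
path labelled $T$. It has degree two in $\Gamma_1$. Since $\Gamma_2$ is
folded, the degree in $\Gamma$ is at most two.

The word $w$ is cyclically reduced, so its closed path uses two
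different edge ends at every vertex it visits. It therefore uses all
the edges at these vertices and covers the whole component. None of
the vertices \eqref{loops} is of the three kinds above.
\end{Proof}

\begin{lemma}
\label{lem:pair}
Suppose that all $A_i=a_i$ are single letters. Let $t,t'\in H_1$ be
conjugates of distinct letters. Then there is no $h\in F$ such that
both $hth^{-1}$ and $ht'h^{-1}$ belong to $H_2$.
\end{lemma}
\begin{Proof}
Write $t=gxg^{-1}$ and $t'=g'x'g'^{-1}$, and suppose that $h$ exists.
Apply Lemma~\ref{lem:loop} to $g,g'$ in $\Gamma_1$ and to $hg,hg'$ in
$\Gamma_2$. In each graph, the reduced word of
$g^{-1}g'=(hg)^{-1}(hg')$ labels a path from a loop labelled $x$ to a
loop labelled $x'$. Hence one component of $\Gamma$ contains loops with
two different labels.

Consider the vertices \eqref{loops}. The vertex $v_i$ has the single
loop $a_i$, an incoming edge $y_i$, and an outgoing edge $y_{i-1}$ if
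$i>1$. The only edge at $o_1$ labelled by some $y_j$ is the outgoing
edge $y_n$. Thus the only edge at $(o_1,v_i)$ is its loop $a_i$.
Similarly, $u_i$ has the single loop $y_i$, an incoming edge $a_i$, and
an outgoing edge $a_{i+1}$ if $i<n$. The only edge at $e$ labelled by
some $a_j$ is the outgoing edge $a_1$. Thus the only edge at $(e,u_i)$
is its loop $y_i$. No component contains two loops, a contradiction.
\end{Proof}

\noindent\textbf{The sector of a factorization.}

We say that a factorization of $w$ lies in \emph{sector $i$} if all its
entries belong to $H_i$.

\begin{proposition}
\label{prop:sectors}
Every factorization of $w$ lies in exactly one sector. Two
factorizations which have an entry in common lie in the same sector.
The values of the entries of $U$ and of $V$ form factorizations in
sectors $1$ and $2$, respectively.
\end{proposition}
\begin{Proof}
By Lemma~\ref{lem:marking}, the entries of a factorization generate the
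subgroup of a marking of $w$. In case (1) of Lemma~\ref{lem:two}, every
marked letter is read along a loop of $\Gamma_1$, so all the generators
$r_j$ belong to $H_1$. In case (2), every marked letter is read along a
loop of $\Gamma_2$, so they belong to $H_2$. Thus the factorization
lies in some sector. By Lemma~\ref{lem:one}, any one of its entries
determines this sector.

The entries of $U$ have values $ATy_iT^{-1}A^{-1}$ or are letters of
$A$, so they belong to $H_1$. The entries of $V$ have values
$(A_1\cdots A_i)y_i(A_1\cdots A_i)^{-1}$ and
$(y_n\cdots y_i)x(y_n\cdots y_i)^{-1}$, where $x$ occurs in $A_i$.
These belong to $H_2$. Both products equal $w$ by
Lemma~\ref{lem:valid}.
\end{Proof}

\section{One-step consequences}

\noindent\textbf{The pure $*$ case.}

A pure term has a unique expression
$t=(t_1,\ldots,t_k)*\ell(t)$ with $k\geq0$. We call
\[
\spn(t)=(\ov{t_1},\ldots,\ov{t_k})
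\]
its \emph{spine}, and $k$ its \emph{right depth}. The entries of the
spine are conjugates of letters.

Suppose that $\ov t=wzw^{-1}$. Then $\ell(t)=z$. The centralizer of $z$
in $F$ is $\langle z\rangle$, so the product of the spine belongs to
$w\langle z\rangle$. Let $\pi\colon F\to F$ send $z$ to $1$ and fix the
other letters. Delete from $\spn(t)$ the conjugates of $z$, and apply
$\pi$ to the remaining entries. Since $z$ does not occur in $w$, the
result is a factorization of $w$. Its sector will be called the sector
of $t$. By Proposition~\ref{prop:sectors}, the terms $U*z$ and $V*z$
lie in different sectors.

\begin{proposition}
\label{prop:pure}
Let $t,t'$ be pure terms with value $wzw^{-1}$ in different sectors.
Suppose that $t'$ is obtained from $t$ by replacing a subterm
$\sigma(u)$ by $\sigma(v)$, where $u=v$ is a pure group identity.
Then $u$ has right depth at least $|A|+n$, and $u$ has at least as many
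variables as $E(A_1,\ldots,A_n)$.
\end{proposition}
\begin{Proof}
Write $t=(t_1,\ldots,t_k)*z$. A replacement inside one of the terms
$t_i$ does not change the spine. Hence the replaced subterm is
$(t_j,\ldots,t_k)*z$ for some $1\leq j\leq k+1$.

Since $\ov u=\ov v$, the terms $u$ and $v$ have the same rightmost
letter $x$. Write $u=(u_1,\ldots,u_d)*x$ and $v=(v_1,\ldots,v_{d'})*x$.
Then $\ell(\sigma(x))=z$, and
\begin{align*}
\spn(t)&=\bigl(\ov{t_1},\ldots,\ov{t_{j-1}},\
\ov{\sigma(u_1)},\ldots,\ov{\sigma(u_d)},\ \spn(\sigma(x))\bigr),\\
\spn(t')&=\bigl(\ov{t_1},\ldots,\ov{t_{j-1}},\
\ov{\sigma(v_1)},\ldots,\ov{\sigma(v_{d'})},\ \spn(\sigma(x))\bigr).
\end{align*}
By Proposition~\ref{prop:sectors}, the two resulting factorizations of
$w$ have no common entry. Therefore $\ov{t_1},\ldots,\ov{t_{j-1}}$ and
all entries of $\spn(\sigma(x))$ are conjugates of $z$. The $|A|+n$
entries of the factorization associated with $t$ must all come from
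$\ov{\sigma(u_1)},\ldots,\ov{\sigma(u_d)}$. Thus $d\geq|A|+n$.

Every letter $c$ of $w$ has positive exponent sum in $w$. Hence some
$\ov{\sigma(u_i)}$ is conjugate to $c$, which means that
$\ell(\sigma(\ell(u_i)))=c$. Together with $\ell(\sigma(x))=z$, this
shows that the map $x'\mapsto\ell(\sigma(x'))$, defined on the
variables of $u$, takes every variable of $E(A_1,\ldots,A_n)$ as a
value.
\end{Proof}

\noindent\textbf{The case with multiplication.}

We now allow all the operations $\cdot,*,\bs,1$. A conjugate of a
tuple means its entrywise conjugate by one element of $F$. Associate a
tuple $f(t)$ with each term by
\begin{gather*}
f(x)=(x),\qquad f(1)=(\,),\qquad f(s\cdot t)=(f(s),f(t)),\\
f(s*t)=\ov s\,f(t)\,\ov s^{-1},\qquad
f(s\bs t)=\ov s^{-1}f(t)\,\ov s.
\end{gather*}
By induction, $f(t)$ is a factorization of $\ov t$. Its length is the
total exponent sum of $\ov t$. We call this number the \emph{weight} of
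$t$. The two sides of a group identity have the same weight. A term
without the constant $1$ has positive weight, and $f(t)=(\ov t)$ for a
pure term.

\begin{lemma}
\label{lem:blocks}
\textup{(a)} Let $t'$ be obtained from $t$ by replacing a subterm $r$
by a term $r'$ with the same value. Then either $f(t')=f(t)$, or there
are tuples $\alpha,\beta$ and an element $g\in F$ such that
\[
f(t)=(\alpha,\ gf(r)g^{-1},\ \beta),\qquad
f(t')=(\alpha,\ gf(r')g^{-1},\ \beta).
\]

\textup{(b)} Let the entries of $f(u)$ be conjugates of the letters
$b_1,\ldots,b_d$, in this order. For every substitution $\sigma$, the
tuple $f(\sigma(u))$ is a concatenation of conjugates of the tuples
$f(\sigma(b_1)),\ldots,f(\sigma(b_d))$.
\end{lemma}
\begin{Proof}
For (a), use induction on the distance from the replaced subterm to the
root. If $t=r$, take $g=1$ and empty $\alpha,\beta$. If the replacement
is made in a factor of a product, the tuple of the other factor is
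adjoined to $\alpha$ or $\beta$. If it is made in the left argument of
$*$ or $\bs$, the tuple does not change, because it depends only on the
value of this argument. If it is made in the right argument, both
tuples are conjugated by the same element.

For (b), use induction on $u$. The assertion is clear for a letter and
for $1$. A product concatenates the lists of letters and the tuples.
The operations $*$ and $\bs$ keep the list of letters of the right
argument and conjugate its tuple.
\end{Proof}

For the rest of this section, all $A_i=a_i$ are single letters. Each of
the $2n$ letters of $w$ then has exponent sum one. Hence the $2n$
entries of a factorization of $w$ are conjugates of distinct letters.
The sector of a term $t$ with value $w$ is defined to be the sector of
$f(t)$. The terms $\Pi U$ and $\Pi V$ lie in different sectors.

\begin{proposition}
\label{prop:mixed}
Let $t,t'$ be terms with value $w$ in different sectors. Suppose that
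$t'$ is obtained from $t$ by replacing a subterm $\sigma(u)$ by
$\sigma(v)$, where $u=v$ is a group identity. Then $u$ has at least
$2n$ variables. If the constant $1$ does not occur in $t$, then $u$ has
weight exactly $2n$.
\end{proposition}
\begin{Proof}
Apply Lemma~\ref{lem:blocks}(a). Since $f(t)$ and $f(t')$ have no common
entry, the second alternative holds with $\alpha$ and $\beta$ empty.
Thus $f(t)$ is a conjugate of $f(\sigma(u))$, and $f(t')$ is a conjugate
of $f(\sigma(v))$.

Let $b_1,\ldots,b_d$ be the letters associated with $f(u)$ in
Lemma~\ref{lem:blocks}(b). Since $\ov u=\ov v$, the letters associated
with $f(v)$ are the same up to order. Hence both $f(t)$ and $f(t')$
contain a conjugate of each tuple $f(\sigma(b_j))$ as a block.

Suppose that one of these tuples has at least two entries. Then two
entries of the factorization in sector $1$ are simultaneously conjugate
to two entries of the factorization in sector $2$. They are conjugates
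of distinct letters, so this contradicts Lemma~\ref{lem:pair}.
Consequently, each $f(\sigma(b_j))$ has at most one entry.

It follows that exactly $2n$ indices $j$ give a nonempty tuple. The
corresponding letters $b_j$ are distinct, since no two entries of
$f(t)$ are conjugate. Thus $u$ has at least $2n$ variables. If $1$ does
not occur in $t$, then all the tuples $f(\sigma(b_j))$ are nonempty,
and $d=2n$.
\end{Proof}

\section{Independence and the main theorem}

We first settle the problem for conjugation alone.

\begin{theorem}
\label{thm:pure}
The identities of the operation $x*y=xyx^{-1}$ in groups have no finite
basis, and no basis in finitely many variables. More precisely, let
$k\geq3$, and let $\Sigma$ consist of all pure group identities in fewer
than $k$ variables and of finitely many other pure group identities.
Then some pure group identity in $k$ variables does not follow from
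$\Sigma$.
\end{theorem}
\begin{Proof}
Choose $m$ greater than the right depth of both sides of each of the
finitely many additional identities. Take $n=1$ and
$A_1=a_1^ma_2\cdots a_{k-2}$, where the letters $a_i$ are distinct.
By Lemma~\ref{lem:valid}, $E(A_1)$ is a group identity in $k$ variables.

Suppose that it follows from $\Sigma$. A sequence of $\Sigma$-steps
joins $U*z$ to $V*z$, and all its terms have value $wzw^{-1}$. Since the
endpoints lie in different sectors, some step changes the sector. By
Proposition~\ref{prop:pure}, the identity used at this step has at
least $k$ variables and has a side of right depth greater than $m$.
No identity of $\Sigma$ has both properties.
\end{Proof}

In particular, taking $k=3$, we see that no finite set of pure group
identities implies all the identities
\[
((a^m*y)*y)*(a^m*z)=(a^m*y)*((y*a)^m*z),\qquad m\geq1,
\]
where $s^m$ denotes the tuple of $m$ copies of $s$.

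Recall that a rack is a left distributive magma whose left translations
are bijective; see \cite{FR}, where the opposite convention is used.

\begin{corollary}
\label{cor:interval}
Let $\mathcal V$ be a variety of magmas which contains $(F,*)$ and
satisfies $E_n$ for infinitely many $n$. Then $\mathcal V$ has no basis
of identities in finitely many variables. This applies to the varieties
generated, with respect to $*$, by any group with a nonabelian free
subgroup, by all finite groups, and by all racks.
\end{corollary}
\begin{Proof}
Every identity of $\mathcal V$ is a group identity, since it holds in
$(F,*)$. By Proposition~\ref{prop:pure}, $E_n$ does not follow from
group identities in at most $2n$ variables. This proves the first
assertion.

The group $F$ embeds in every nonabelian free group and is residually
finite. This covers the first two examples. In a rack, the left
translations satisfy $L_{s*t}=L_sL_tL_s^{-1}$. Hence, for any values of
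the variables, the left translation by a pure term $t$ is the image of
$\ov t$ under the homomorphism $x\mapsto L_x$ from $F$ to the symmetric
group of the rack. Since $\ov U=\ov V$, every rack satisfies $E_n$.
Finally, $(F,*)$ is a rack.
\end{Proof}

\begin{theorem}
\label{thm:mixed}
Let $\{\cdot,*\}\subseteq\Omega\subseteq\{\cdot,*,\bs,1\}$. In the
signature $\Omega$, the identity $E'_n$ does not follow from the group
identities in fewer than $2n$ variables. If $1\notin\Omega$, it does not
follow from the group identities of weight different from $2n$. In this
case the family $E'_1,E'_2,\ldots$ is independent.
\end{theorem}
\begin{Proof}
Every sequence of steps which joins $\Pi U$ to $\Pi V$ by group
identities contains a step changing the sector. Apply
Proposition~\ref{prop:mixed} to this step. The last assertion holds
because $E'_m$ has weight $2m$.
\end{Proof}

\begin{corollary}
There are continuum many varieties in the signature $\{\cdot,*\}$ which
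contain all groups and satisfy
\begin{gather*}
(xy)z=x(yz),\qquad xy=(x*y)x,\qquad x*x=x,\\
(xy)*z=x*(y*z),\qquad x*(yz)=(x*y)(x*z).
\end{gather*}
\end{corollary}
\begin{Proof}
These are group identities of weight at most three. For
$S\subseteq\{2,3,\ldots\}$, adjoin to them the identities $E'_n$ with
$n\in S$. By Theorem~\ref{thm:mixed}, the resulting variety satisfies
$E'_m$, $m\geq2$, if and only if $m\in S$.
\end{Proof}

\begin{theorem}
\label{thm:classification}
Let $\Omega$ be a nonempty subset of $\{\cdot,*,\bs\}$. The identities
of groups in the signature $\Omega$ have a finite basis if and only if
$\Omega=\{\cdot\}$ or $\Omega=\{*,\bs\}$. In the other five cases they
have no basis in finitely many variables.
\end{theorem}
\begin{Proof}
For $\Omega=\{\cdot\}$, associativity is a basis, since the free
semigroup embeds in $F$. For $\Omega=\{*,\bs\}$, we use Joyce's theorem
\cite[Section~4]{Joyce} that an identity in these two operations which
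holds in all groups holds in all quandles. Quandles are defined by
\eqref{LDI} and $x*(x\bs y)=x\bs(x*y)=y$.

Theorem~\ref{thm:pure} treats $\{*\}$, and Theorem~\ref{thm:mixed}
treats $\{\cdot,*\}$ and $\{\cdot,*,\bs\}$. Passing to the opposite group
reverses products and interchanges $*$ and $\bs$. This gives the cases
$\{\bs\}$ and $\{\cdot,\bs\}$.
\end{Proof}

\begin{remark}
The obstruction in Theorem~\ref{thm:mixed} cannot be removed by adding
further operations of the same kind. Let $\Omega$ be any set of
operations which contains $\cdot$ and $*$, and in which every operation
is defined by a product of conjugates of variables. Each such operation
is expressed by a term in $\cdot,*,\bs,1$ in the same variables.
Substituting these terms turns a derivation in the signature $\Omega$
into a derivation in the signature $\{\cdot,*,\bs,1\}$, and does not
increase the number of variables of any identity used. Hence the group
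identities in the signature $\Omega$ have no basis in finitely many
variables.

Two questions are not answered here. We do not give an explicit
infinite basis for the identities of $*$. We also do not decide whether
the pure group identities in two variables follow from a finite set of
pure group identities, since the proof of
Proposition~\ref{prop:pure} uses a third letter $z$ which does not occur
in $w$.
\end{remark}

\end{document}
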